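\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Induced synchronization of Kerr networks at an arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A network of Kerr oscillators driving its slave copy through a few communication channels is considered. Each channel exerts on one slave oscillator a force linear in the instantaneous differences of position and velocity, with gains modulated periodically in time. It is proved that the whole network synchronizes to any accuracy within any prescribed time, and then at any prescribed exponential rate, if the channels are attached to a zero forcing set of the interaction graph. No other set of channels guarantees this. In particular, one channel suffices for a chain of any length, however strong its nonlinearity and however weak its interaction. Only bounds on the parameters and amplitudes are needed to choose the gains. Constant gains are shown to be incapable of this effect.
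\end{abstract}

\pacs{05.45.Xt, 42.65.Sf}

\maketitle

A chaotic system can be made to follow another one by transmitting only a part of its state \cite{pecora,pyragas}, even in the presence of hyperchaos \cite{peng}. For systems built of many oscillators it is natural to ask how few of them must receive a signal. Szlachetka, Grygiel and Misiak \cite{sgm} examined this numerically for two coupled Kerr oscillators. They found that the two master--slave pairs may lock at different times (two-time synchronism), and that both may lock with one channel turned off (induced synchronization). The second effect was slow, appeared only in a narrow window of the gain, and was reported to become harder to obtain as oscillators are added.

Related results are known when a strong diffusive interaction helps the feedback \cite{chen,sevilla}. Without such help one can use observers \cite{gauthier} or dynamic controllers \cite{teel}, which have state variables of their own. The power of feedback without memory, but with time-dependent gains, is the subject of Brockett's problem \cite{brockett}. It has been explored mainly for known linear systems \cite{anderson,moreau}, for damping that acts on the entire system \cite{ghisi}, and locally for nonlinear feedback laws \cite{coron}. Recently, every controllable and observable linear system was stabilized in a prescribed time by adding delayed measurements \cite{zhang}. Finally, the graph property called zero forcing \cite{burgarth,aim} is known to characterize the input nodes from which all linear networks with a given graph are controllable \cite{monshizadeh}.

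In this paper we prove that modulating the gains removes the limitations found in Ref.~\cite{sgm}, and we determine exactly where the channels must be attached. The feedback is linear, is local to each channel, and uses no delay, memory or model of the network. To our knowledge, such feedback has not been shown before to synchronize nonlinear chains of arbitrary length from one end.

The master system consists of $N$ oscillators placed at the nodes of a graph $G$:
\begin{eqnarray}
\dot Q_j&=&P_j[1+\epsilon_j(P_j^2+\omega_j^2Q_j^2)]-\gamma_jQ_j\,,\label{m1}\\
\dot P_j&=&-\omega_j^2Q_j[1+\epsilon_j(P_j^2+\omega_j^2Q_j^2)]-\gamma_jP_j\nonumber\\
&&+\sum_k\alpha_{jk}Q_k+f_j(t)\,.\label{m2}
\end{eqnarray}
Here $\alpha_{jj}=0$, and $\alpha_{jk}=\alpha_{kj}$ is nonzero exactly on the edges of $G$. The model of Ref.~\cite{sgm} is the case $N=2$ with common $\epsilon,\gamma,\omega$, with $\alpha_{12}=\alpha$ and with harmonic pumps $f_j$.

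By a {\em master of class $M$} we mean a choice of parameters, measurable pumps and a solution such that
\begin{itemize}
\item $0\le\epsilon_j,\gamma_j\le M$ and $M^{-1}\le\omega_j\le M$;
\item $M^{-1}\le|\alpha_{jk}|\le M$ on the edges;
\item $|f_j|,|Q_j|,|P_j|\le M$ for $t\ge0$.
\end{itemize}
The motion may be regular, chaotic or hyperchaotic. A master advanced in time stays in its class.

The slave variables $q_j,p_j$ obey the same equations, with a force $u_j$ added to Eq.~(\ref{m2}). Let $Z$ be the set of nodes that have a channel. We put $u_j=0$ for $j\notin Z$ and
\begin{equation}
u_j=S_j(t)(Q_j-q_j)+D_j(t)(\dot Q_j-\dot q_j)\,,\quad j\in Z\,.\label{force}
\end{equation}
Thus a channel acts as a modulated spring and dashpot, and it needs only the signal $Q_j(t)$. We write
\[
x_j=q_j-Q_j\,,\quad v_j=\dot x_j\,,\quad y_j=p_j-P_j\,,
\]
and $\Delta=(x_1,v_1,\ldots,x_N,v_N)$. The synchronization time $T_s^{(j)}$ is the time after which $|x_j|$ stays below a given tolerance.

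Let us first see what constant gains can do. In Ref.~\cite{sgm} the terms $-S_jx_j$ and $-S_jy_j$, with constant $S_j$, are added to the two equations of the $j$th slave oscillator. For this scheme, two-time synchronism is only a finite lag.

{\em Proposition 1.} Let $N=2$ and $\alpha\neq0$. Suppose that both systems stay bounded, and that $\xi=(x_1,y_1,x_2,y_2)$ satisfies $|\xi(t)|\le C_0{\rm e}^{-\kappa(t-s)}|\xi(s)|$ for $t\ge s$, with $\kappa>0$. Then $|T_s^{(1)}-T_s^{(2)}|$ has a bound independent of the tolerance.

{\em Proof.} By the mean value theorem,
\[
\dot x_j=a_jx_j+a_j'y_j\,,\quad \dot y_j=c_jx_j+c_j'y_j+\alpha x_{3-j}\,,
\]
with bounded coefficients and $a_j'\ge1$. We claim that $|\xi(t)|\le C_1\max_{[t,t+1]}|x_j|$ for either $j$. Otherwise, normalize a sequence of counterexamples by $|\xi(t)|=1$ and shift them to $[0,1]$. Along a subsequence the solutions converge uniformly and the coefficients weakly. The limit is a nonzero solution of a system of the same form with $x_j\equiv0$. But $x_j\equiv0$ gives, in turn, $y_j\equiv0$, $x_{3-j}\equiv0$ and $y_{3-j}\equiv0$, a contradiction.

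At $t=T_s^{(j)}$ the norm $|\xi|$ is therefore at most $C_1$ times the tolerance. It stays below the tolerance after a further time $\kappa^{-1}\ln(C_0C_1)$, where we take $C_0,C_1\ge1$. \hfill$\square$

Now keep only the first channel. Allow any constant feedback that adds $-s_0x_1$ to $\dot q_1$ and $-s_1x_1-s_2y_1$ to $\dot p_1$. In the linear approximation this includes both the scheme of Ref.~\cite{sgm} and Eq.~(\ref{force}) with constant gains.

{\em Proposition 2.} Consider identical oscillators, linearized about an unpumped master at rest.

(i) For $N=2$ the decay rate of the slowest error mode is at most $\gamma+|\alpha|/(2\omega)$. If $|\alpha|\le2\omega^2$, the scheme of Ref.~\cite{sgm} attains this rate at $S_1=|\alpha|/\omega$.

(ii) For a uniform chain of three oscillators with $\alpha>\omega^2+\gamma^2$, the synchronous state is unstable for all $s_0,s_1,s_2$.

{\em Proof.} We look for errors proportional to ${\rm e}^{(\mu-\gamma)t}$. Put $A=\mu^2+\omega^2$ and $d=(\mu+s_0)(\mu+s_2)+\omega^2+s_1$.

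For $N=2$ the characteristic polynomial is $\chi=dA-\alpha^2$. Suppose that all its roots have ${\rm Re}\,\mu\le-\kappa<0$. Then $\chi$ is a product of two real quadratics $\mu^2+c_1\mu+c_0$, each with $c_1\ge2\kappa$. At $\mu=i\omega$ each factor has modulus at least $2\kappa\omega$, so $\alpha^2\ge4\kappa^2\omega^2$. For $s_0=s_2=S_1$ and $s_1=0$ we have
\[
\chi=(\mu^2+S_1\mu+\omega^2)^2+S_1^2\omega^2-\alpha^2\,,
\]
which gives equality at $S_1=|\alpha|/\omega$.

For the chain, $\chi=d(A^2-\alpha^2)-\alpha^2A$ is negative at $\mu=\sqrt{\alpha-\omega^2}>\gamma$. Hence it has a real root greater than $\gamma$. \hfill$\square$

Part (i) agrees with the best gain $S_1\approx\alpha$ observed at $\omega=1$ in Ref.~\cite{sgm}. Both obstructions disappear when the gains are modulated.

Color the nodes of $Z$ black and the others white. Whenever a black node has exactly one white neighbor, color that neighbor black. If all nodes finally become black, $Z$ is called a {\em zero forcing set} \cite{burgarth,aim}. Examples are one end of a chain, two adjacent nodes of a ring, and one side of a rectangular lattice.

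{\em Theorem 1.} Let $Z$ be a zero forcing set of $G$, and let $M,R,T,\lambda,\delta>0$. There exist periodic, piecewise constant gains $S_j(t)$ and $D_j(t)\ge0$, $j\in Z$, such that
\begin{equation}
|\Delta(t)|\le\delta\,{\rm e}^{-\lambda t}|\Delta(0)|\quad\mbox{for all } t\ge T\,.\label{main}
\end{equation}
The same gains work for every master of class $M$ with graph $G$ and every $|\Delta(0)|\le R$. Conversely, if $Z$ is not a zero forcing set, there are a master with graph $G$ and arbitrarily small initial errors for which no gains give $\Delta(t)\to0$.

The idea is to use an oscillator already under control as a sensor, a memory and an actuator for the next one. Enlarging a family of motions by products and limits is a standard device of geometric control \cite{jurdjevic}. We combine it with high-gain singular perturbation \cite{khalil} and with the sign reversals used in dynamical decoupling \cite{viola}. All the estimates needed are given below.

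The right-hand side of Eq.~(\ref{m1}) has $P_j$-derivative at least $1$. Hence the momentum is a smooth function of position and velocity. Differentiating the slave and master position equations and subtracting, we obtain
\begin{eqnarray}
\dot x_j&=&v_j\,,\nonumber\\
\dot v_j&=&h_j(t,x_j,v_j)+b_j(t,x_j,v_j)(w_j+u_j)\,,\label{err}
\end{eqnarray}
where $w_j=\sum_k\alpha_{jk}x_k$ and $b_j=1+\epsilon_j(3p_j^2+\omega_j^2q_j^2)$. Only two properties of these equations will be used. Both hold uniformly over masters of class $M$.

(P1) We have $h_j(t,0,0)=0$ and $b_j\ge1$. On bounded sets, $h_j$ and $b_j$ are bounded and Lipschitz in $(x_j,v_j)$, uniformly in $t$.

(P2) Let some nodes obey Eq.~(\ref{err}) with $u_j=-S_jx_j-D_jv_j$, where the gains are bounded and $D_j\ge0$. Let the remaining $x_i$ be given bounded functions of time. Then bounded initial data give solutions bounded on finite time intervals.

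To check (P2), let ${\cal E}=\sum(p_j^2+\omega_j^2q_j^2)$, summed over the moving nodes. The Kerr terms cancel in $\dot{\cal E}$, and $-D_jp_j\dot q_j\le D_j\gamma_jp_jq_j$. Therefore $\dot{\cal E}\le C(1+{\cal E})$.

A {\em schedule} is a choice of piecewise constant gains, with $D_j\ge0$, on a finite interval $[0,\tau']$. An {\em operation} of duration $\tau\ge0$ is a map $\Phi$ defined on a subspace of errors and satisfying $\Phi(\Delta)=O(|\Delta|)$. It may depend on the master. All $O$-estimates are uniform over masters of class $M$ and over inputs $\Delta$ in any fixed ball.

We call $\Phi$ {\em realizable} if for all $R,\eta>0$ there is a schedule with $|\tau'-\tau|\le\eta$ such that
\begin{equation}
|\Delta(\tau')-\Phi(\Delta(0))|\le\eta|\Delta(0)|\label{real}
\end{equation}
for all these masters and all $\Delta(0)$ in the subspace with $|\Delta(0)|\le R$. Our aim is to realize the zero map with duration zero.

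{\em Lemma 1.} (i) Let $\Phi_n$ be realizable, with durations tending to that of $\Phi$. If $|\Phi_n(\Delta)-\Phi(\Delta)|/|\Delta|\to0$, uniformly in the above sense, then $\Phi$ is realizable.

(ii) Two realizable operations performed in succession form a realizable operation, provided the first maps into the domain of the second. Here the second uses the master advanced by the duration of the first.

{\em Proof.} Part (i) is the triangle inequality. For (ii), choose first a schedule for the second operation, with accuracy $\eta$ on a ball containing the outputs of the first. Let $\Psi_s$ be the exact map produced by this schedule when started at time $s$. It is defined on the whole space by (P2). Changing $s$ to $s'$ alters the equations only during a total time $O(|s-s'|)$. So (P1) and Gronwall's inequality give, on bounded sets and for $|s-s'|\le1$,
\[
|\Psi_s(\Delta)-\Psi_{s'}(\Delta')|\le L(|\Delta-\Delta'|+|s-s'|\,|\Delta|)
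\]
with some $L\ge1$. Now realize the first operation with accuracy $\eta/L$. The total error is $O(\eta|\Delta|)$, with a constant independent of $L$. \hfill$\square$

We shall use Lemma 1 without further mention. A {\em stage} is a division of the nodes into {\em cleared}, {\em held} and {\em free} ones. Its subspace $E$ is defined by $x_i=v_i=0$ at cleared nodes and $v_i=0$ at held nodes. Its flow $\varphi_\tau$ on $E$ keeps the cleared and held coordinates constant, while the free nodes obey Eq.~(\ref{err}) with $u=0$ for a time $\tau$.

A stage is {\em attained} if the following operations are realizable:
\begin{enumerate}
\item[(a)] the coordinate projection of the whole space onto $E$;
\item[(b)] the flow $\varphi_\tau$, for every $\tau>0$;
\item[(c)] $x_i\mapsto cx_i$, for each held $i$ and each real $c$;
\item[(d)] $x_i\mapsto x_i+c\rho_iw_i$, for each held $i$ and each real $c$.
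\end{enumerate}
Operations (a), (c) and (d) have duration zero. The last two act on $E$ and change no other coordinate. The factor $\rho_i$ may depend on the couplings, but must lie in a fixed compact subset of $(0,\infty)$. We call such constants {\em admissible}.

{\em Lemma 2.} Let $K$ be a set of free nodes of an attained stage, and let $\beta_k$, $k\in K$, be admissible. Suppose that the flow $\varphi_\tau$, modified by the forces
\begin{equation}
u_k=-\beta_k(S_kx_k+D_kv_k)\,,\quad k\in K\,,\label{virt}
\end{equation}
is realizable for all $\tau>0$ and all constants $S_k$ and $D_k\ge0$. Then the stage in which the nodes of $K$ become held is attained, with $\rho_k=1/\beta_k$.

{\em Proof.} Operations (c) and (d) for the previously held nodes preserve the new subspace, so they remain available. We construct the others in four steps.

{\em Step 1: strong friction.} Fix $\tau$ and real numbers $\sigma_k$. Take $D_k=D$ and $S_k=-\sigma_kD$. Then $r_k=v_k-\sigma_kx_k$ satisfies
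\[
\dot r_k=-D\beta_kb_kr_k+h_k+b_kw_k-\sigma_kv_k\,.
\]
Let $m(t)=\max_{s\le t}|\Delta(s)|$. As long as $m(t)$ is below a fixed radius $R'$,
\begin{equation}
|r_k(t)|\le|r_k(0)|{\rm e}^{-\beta_kDt}+Cm(t)/D\,.\label{relax}
\end{equation}
Let $z$ collect all coordinates except the $v_k$, $k\in K$. They depend on these velocities only through $\dot x_k=\sigma_kx_k+r_k$. Let $\bar z$ solve the same equations with $r_k=0$ and the same initial data. By (P1) and (P2), $\bar z=O(|\Delta(0)|)$ on $[0,\tau]$. By Eq.~(\ref{relax}) and Gronwall's inequality, $|z-\bar z|\le C'm(t)/D$. Hence
\[
m(t)\le C_0|\Delta(0)|+C''m(t)/D\,,
\]
where $C_0$ does not depend on $R'$ or $D$. Choose $R'=3C_0R$. For large $D$ we get $m(t)\le2C_0|\Delta(0)|$, so the radius $R'$ is never reached. For $\sigma=0$ all these constants are uniform in $\tau\le1$.

Letting $D\to\infty$, we realize the operation $\Gamma_\tau^\sigma$ given by
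\[
x_k\mapsto{\rm e}^{\sigma_k\tau}x_k\,,\quad v_k\mapsto\sigma_k{\rm e}^{\sigma_k\tau}x_k\,,\quad k\in K\,,
\]
in which the other free nodes move under the influence of ${\rm e}^{\sigma_kt}x_k$.

{\em Step 2: projection, flow and positive factors.} On the new subspace, $\Gamma_\tau^0$ is the new flow (b). The limit $\tau\to0$ of $\Gamma_\tau^\sigma$ is the operation
\[
V_\sigma:\ v_k\mapsto\sigma_kx_k\,,\quad k\in K\,.
\]
The old projection followed by $V_0$ is the new projection (a).

From now on fix $k\in K$ and set $\sigma_l=0$ for $l\neq k$. For $c>0$, apply $\Gamma_\tau^\sigma$ with $\sigma_k=\tau^{-1}\ln c$, and then $V_0$. The value $x_k(t)$ stays between $x_k$ and $cx_k$, so the free nodes change by $O(\tau|\Delta|)$. The limit $\tau\to0$ gives (c) for $c>0$.

{\em Step 3: arbitrary factors.} Let $c$ be real. Multiply $x_k$ by $\tau$ and apply $V_\sigma$ with $\sigma_k=(c-1)/\tau$. Node $k$ is now in the state $(\tau x_k,(c-1)x_k)$, which is bounded uniformly in $\tau\le1$. Apply the old flow $\varphi_\tau$, in which $k$ is free. Its position becomes $c\tau x_k+O(\tau^2|\Delta|)$. Apply $V_0$ and multiply this position by $1/\tau$. The result differs from (c) by $O(\tau|\Delta|)$, and we let $\tau\to0$.

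{\em Step 4: reading the neighbors.} Let $c\ne0$ and $D=\tau^{-2}$. Starting in the new subspace, multiply $x_k$ by $\tau/(cD)$. Then run the flow of Step 1 with $\sigma=0$ for a time $\tau$. The velocities in $K$ start from zero, so by Eq.~(\ref{relax}) they are $O(|\Delta|/D)$. Hence $x_k(t)$ and $h_k$ are also $O(|\Delta|/D)$. The quantity $g=\beta_kDv_k-w_k$ therefore obeys
\begin{eqnarray*}
\dot g&=&-D\beta_kb_kg+\beta_kDh_k-\dot w_k\\
&=&-D\beta_kb_kg+O(|\Delta|)\,,
\end{eqnarray*}
and so $\int_0^\tau|g|\,dt=O(|\Delta|/D)$. Since $w_k(t)=w_k(0)+O(\tau|\Delta|)$, we find
\[
\beta_kD[x_k(\tau)-x_k(0)]=\tau w_k(0)+O(\tau^2|\Delta|)\,.
\]
Note that the unknown function $b_k$ has dropped out. Apply $V_0$ and multiply $x_k$ by $cD/\tau$. The original $x_k$ has been replaced by $x_k+cw_k/\beta_k+O(\tau|\Delta|)$, and the other coordinates have changed by $O(\tau|\Delta|)$. The limit $\tau\to0$ is (d). \hfill$\square$

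{\em Lemma 3.} Suppose that in an attained stage a held node $j$ has exactly one free neighbor $k$. Then the stage in which $j$ becomes cleared and $k$ becomes held is attained.

{\em Proof.} Let $I$ reverse the signs of all held positions except $x_j$. Perform $I$, then (d) at $j$ with coefficient $c/2$, then $I$ again, and then the same (d) again. The contributions of the held neighbors of $j$ cancel, and cleared neighbors contribute nothing. We have thus realized
\[
L_c:\ x_j\mapsto x_j+c\rho_j\alpha_{jk}x_k\,.
\]
Fix $S$ and $D\ge0$, and perform in this order
\[
x_j\mapsto0\,,\ \ L_{-1}\,,\ \ \varphi_\tau\,,\ \ L_1\,,\ \ x_j\mapsto-Dx_j/\tau\,,\ \ L_{-S}\,.
\]
The result is
\[
x_j=-\rho_j\alpha_{jk}\Big[Sx_k(\tau)+D\,\frac{x_k(\tau)-x_k(0)}{\tau}\Big]\,,
\]
while the other coordinates change by $O(\tau|\Delta|)$. Letting $\tau\to0$, we realize with duration zero
\[
\Lambda:\ x_j\mapsto-\rho_j\alpha_{jk}(Sx_k+Dv_k)\,.
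\]

Now fix any $\tau>0$. Alternate $\Lambda$ and $\varphi_{\tau/n}$ a total of $n$ times, and finally set $x_j$ to zero by (c). Among the free nodes only $k$ feels $x_j$. It feels the force $\alpha_{kj}x_j$, which is the force (\ref{virt}) with $\beta_k=\rho_j\alpha_{jk}^2$, sampled at the beginning of each step.

The flow with the unsampled force is bounded on $[0,\tau]$ by (P2). In a bounded neighborhood of its trajectories, one sampled step differs from one step of this flow by $O(|\Delta|/n^2)$. One step of the flow has Lipschitz constant $1+O(1/n)$. The accumulated difference is thus $O(|\Delta|/n)$, and the limit $n\to\infty$ realizes the unsampled flow on the subspace $x_j=0$.

The stage in which $j$ is merely cleared is attained, by restriction and by (c) with $c=0$. We have just verified the hypothesis of Lemma 2 for that stage, with $K=\{k\}$ and an admissible $\beta_k$. \hfill$\square$

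{\em Proof of Theorem 1.} The stage with all nodes free is attained trivially. Lemma 2 applies to it with $K=Z$ and $\beta_k=1$, since the forces (\ref{virt}) are then the actual forces (\ref{force}).

Next we follow the coloring rule, with the free nodes playing the role of the white ones. A cleared node has no free neighbors, so a black node that colors its neighbor is always held. Lemma 3 therefore carries out each step. At the end no free node is left, and (a) followed by (c) with $c=0$ at all held nodes is the zero map.

Consequently there are arbitrarily short schedules that reduce $|\Delta|$ by any desired factor, for all $|\Delta|\le R$. During each of them $|\Delta|$ grows at most by a finite factor, which we call its peak.

We may assume $T,\delta\le1$. Choose a schedule $B$ with reduction factor ${\rm e}^{-2\lambda}$ and peak $C\ge1$. Then choose a schedule $B_1$ with reduction factor $\delta{\rm e}^{-2\lambda}/C$ and peak $C_1$. Let both be shorter than $T$. One period of the gains consists of $B_1$ followed by $n\ge1$ copies of $B$, where ${\rm e}^{\lambda n}\ge C_1$. The ratio $|\Delta(t)|/|\Delta(0)|$ is bounded as follows.
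\begin{itemize}
\item During the $i$th copy of $B$, $t\le i+1$ and the ratio is at most $\delta{\rm e}^{-2\lambda i}\le\delta{\rm e}^{-\lambda t}$.
\item At the end of the period, $t\le n+1$ and it is at most $\delta{\rm e}^{-2\lambda(n+1)}\le{\rm e}^{-\lambda t}$.
\item During the next $B_1$, $t\le n+2$ and it is at most $C_1\delta{\rm e}^{-2\lambda(n+1)}\le\delta{\rm e}^{-\lambda t}$.
\end{itemize}
Repeating these estimates in each period proves Eq.~(\ref{main}).

The converse uses the hidden mode familiar from the linear theory \cite{aim,monshizadeh}. Let $W\neq\emptyset$ be the set of nodes that remain white. Each node outside $W$ has either no neighbors in $W$ or at least two. We can therefore choose nonzero couplings with $\sum_{k\in W}\alpha_{jk}=0$ for all $j\notin W$, giving the value $1$ to all edges that do not cross between $W$ and its complement. Put $\omega_k^2=1+\sum_{l\in W}\alpha_{kl}$ for $k\in W$, and $\omega_j=1$ elsewhere. Let $\epsilon_j=\gamma_j=f_j=0$, with the master at rest. Then
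\[
x_k=a\cos t\ \ (k\in W)\,,\qquad x_j=0\ \ (j\notin W)
\]
solves the error equations for every $a$ and all gains, because $Z$ is disjoint from $W$. \hfill$\square$

Nonlinearity and losses do not rescue a set that is not zero forcing. For any $\epsilon_j$ and a common $\gamma$, the same mode multiplied by ${\rm e}^{-\gamma t}$ solves the linearized equations. Hence Eq.~(\ref{main}) fails for $\lambda>\gamma$.

For lossy Kerr oscillators the bound on the initial error can also be dropped, at the price of limiting the force.

{\em Theorem 2.} Fix a network with $\epsilon_j,\gamma_j>0$ and bounded pumps, a zero forcing set $Z$, and $\lambda>0$. There are periodic gains and a level $U$ such that, with the forces (\ref{force}) clipped to $[-U,U]$,
\[
\limsup_{t\to\infty}\,t^{-1}\ln|\Delta(t)|\le-\lambda
\]
for all initial states of the master and the slave.

{\em Proof.} Put $J_j=(p_j^2+\omega_j^2q_j^2)/2$ and
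\[
H=\sum_j(J_j+\epsilon_jJ_j^2)-\frac12\sum_{j,k}\alpha_{jk}q_jq_k\,.
\]
The sublevel sets of $H$ are bounded. If $|u_j|\le U$, then $\dot H$ equals $-4\sum_j\gamma_j\epsilon_jJ_j^2$ plus terms of at most cubic growth. Hence $\dot H\le-\kappa H+C_U$ with $\kappa=2\min_j\gamma_j$. Every solution thus enters the set $H\le H_U=1+C_U/\kappa$ and stays there. The master obeys this estimate with $U=0$.

Choose $M$ and $R$ so that a master with $H\le H_0$ is of class $M$, and any two states with $H\le H_0$ have $|\Delta|\le R$. Take a schedule $B$ of duration at most $1$ with reduction factor ${\rm e}^{-2\lambda}$. Let $U$ exceed all the forces it produces from $|\Delta|\le R$. Choose a pause $T_p$, with zero gains, long enough to bring $H\le H_U$ down to $H\le H_0$. During such a pause $|\Delta|$ grows at most by some factor $L$.

Let one period consist of the pause and $n$ copies of $B$. Once both systems have entered their invariant sets, every complete pause ends with $|\Delta|\le R$, so the clipping is inactive. Each period then multiplies $|\Delta|$ by at most $L{\rm e}^{-2\lambda n}$. As $L$ and $T_p$ do not depend on $n$, this is below ${\rm e}^{-\lambda(T_p+n)}$ for large $n$. Growth within a period is bounded by a fixed factor. \hfill$\square$

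In conclusion, the least number of channels that guarantees arbitrarily fast synchronization of all networks with a given graph is the size of its smallest zero forcing set. The estimate for $H$ shows that the master of Ref.~\cite{sgm} is bounded, so both theorems apply to it. The shortest one-channel synchronization time reported there was $1655$. With modulated gains it can be made smaller than any positive number, and this remains true when any number of oscillators is appended in a chain. Since the construction used only (P1) and (P2), the positive part of Theorem 1 also holds for networks of hardening Duffing oscillators. For them $b_j=1$, and (P2) follows from the usual energy.

Three limitations should be noted. The gains come from nested limits, and we have no useful bound on their size or switching rate. The transient errors may be very large, so noise and parameter mismatch require a separate study before any use in communication. Finally, the converse in Theorem 1 concerns all networks with a given graph, and a particular known network may need fewer channels.

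\end{document}
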